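\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{A short proof of exponential decay in the \(H^{2|2}\) model on \(\mathbb Z^2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zeng proved that the zero-energy Green function of the \(H^{2|2}\) model on \(\Z^2\) has exponentially decaying moments of every order \(0<s<1/2\), whatever the constant edge weight. We give a shorter proof, valid for all bounded positive weights. It rests on one inequality: the derivative of the mean effective conductance in the weight of an edge dominates the squared mean current through that edge, divided by the mean capacity of the edge. Capacities are small in the plane, so a large annulus has small mean conductance, and this bound at a single scale implies exponential decay.
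\end{abstract}

\maketitle

\section{Introduction}

Zirnbauer \cite{Zir91} proposed the \(H^{2|2}\) sigma model as a simplified model of the Anderson transition. It is localized at small coupling in every dimension \cite{DS10} and has a quasi-diffusive phase in dimension three and above \cite{DSZ10}. Its effective field is the mixing measure of the vertex-reinforced jump process (VRJP) \cite{ST15}, and can be read off from the Green function of a random Schr\"odinger operator \cite{STZ17,SZ19}. Poudevigne \cite{Pou24} showed that the model is monotone in the edge weights.

This note concerns the fractional moments of that Green function on \(\Z^2\). For small weights, their exponential decay goes back to \cite{DS10,CZ21}. For arbitrary weights, Mermin--Wagner arguments gave polynomial decay of the effective field \cite{Sab21,KP21}, and Wang and Zeng \cite{WZ26} recently obtained exponential decay. They derive a differential inequality for the mean effective conductance of an annulus, a quantity whose use they credit to Poudevigne, and combine it with the Mermin--Wagner estimate of \cite{Sab21}. They then factorize the field over a chain of contracted annuli and apply the monotonicity theorem of \cite{Pou24} to reach superpolynomial decay. A Simon--Lieb argument finishes their proof.

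We reprove their theorem without the Mermin--Wagner estimate, the monotonicity theorem, the chain of annuli, or the recurrence of the VRJP. The density of the effective field is never used. Beyond the construction of the model, our only input is that the law of the random potential is stable under restriction and conditioning. Two changes make this possible. First, a closed formula on two vertices shows that the derivative of the mean conductance carries an extra factor, the inverse capacity of the edge, which is large in the plane. Second, we run the Simon--Lieb argument with boxes as targets, so that it requires only a small conductance at one scale. The price is a logarithmic bound on the annulus where \cite{WZ26} has a polynomial one. This affects only the size of the constants in the theorem.

Several ideas are taken from \cite{WZ26}: differentiating the mean conductance in the weights, reducing that derivative to two vertices, integrating the resulting inequality, and cutting paths at a sphere with the help of Lemma~\ref{lem:moment}. The last step adapts \cite{Sim80,Lie80,ASFH01}. The comparison with a deterministic electrical network in Lemma~\ref{lem:dirichlet} goes back to \cite{Pou24}. We prove all of these steps in the form we need.

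Section~2 states the results and outlines the argument, and Section~3 collects the properties of the potential. Section~4 proves the derivative bound, Section~5 applies it to an annulus, and Section~6 deduces exponential decay.

\section{Definitions, main results, and proof overview}

Give each nearest-neighbour edge \(e=\{x,y\}\) of \(\Z^2\) a weight \(W_e=W_{xy}>0\), and put \(W_{xy}=0\) for all other pairs. We write \(|x|\) for the supremum norm, \(\Lambda_r(x)=\{z:|z-x|\le r\}\), and \(\Lambda_r=\Lambda_r(0)\). Singletons are written without braces.

Let \((\beta_x)_{x\in\Z^2}\) be the random potential of \cite[Proposition~1]{SZ19}, whose law is recalled in Section~3, and let \(H=2\operatorname{diag}(\beta)-W\). For finite \(\Omega\subset\Z^2\), the matrix \(H_{\Omega\Omega}\) is almost surely positive definite. Its inverse \(G_\Omega\), extended by zero, is the Dirichlet Green function. For \(T\subset\Omega^c\), let \(\psi_\Omega^T\) be the solution of
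\[
H\psi_\Omega^T=0\ \text{ on }\Omega,\qquad \psi_\Omega^T=\one_T\ \text{ on }\Omega^c,
\]
and abbreviate \(\psi_\Omega=\psi_\Omega^{\Omega^c}\). Then \(\log\psi_\Omega\) is the effective \(H^{2|2}\) field with wired boundary condition, and the wired Green function is
\begin{equation}\label{eq:wired}
G^{\mathrm w}_\Omega(x,y)=G_\Omega(x,y)+\frac{\psi_\Omega(x)\psi_\Omega(y)}{2\gamma},\qquad x,y\in\Omega.
\end{equation}
Here \(\gamma\) is independent of \(\beta\) and has density \(e^{-t}/\sqrt{\pi t}\) on \((0,\infty)\). By \cite[Theorem~1]{SZ19}, \(G_{\Lambda_n}\) and \(\psi_{\Lambda_n}\) converge pointwise almost surely. The infinite-volume Green function is \(G=\lim_nG^{\mathrm w}_{\Lambda_n}\).

\begin{theo}\label{thm:main}
Let \(w>0\) and \(0<s<1/2\). There are \(C,m>0\), depending only on \(w\) and \(s\), such that whenever \(0<W_e\le w\) for every edge \(e\),
\[
\E[G(x,y)^s]\le Ce^{-m|x-y|_1},\qquad x,y\in\Z^2.
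\]
\end{theo}

It follows from a bound in finite volume. Put \(d_\Omega(x)=\min_{z\notin\Omega}|x-z|_1\).

\begin{theo}\label{thm:finite}
Under the same assumptions, there are \(C,m>0\), depending only on \(w\) and \(s\), such that for every finite \(\Omega\subset\Z^2\) and all \(x,y\in\Omega\),
\begin{align*}
\E[G_\Omega(x,y)^s]&\le Ce^{-m|x-y|_1},\\
\E[G^{\mathrm w}_\Omega(x,y)^s]&\le C\bigl(e^{-m|x-y|_1}+e^{-m(d_\Omega(x)+d_\Omega(y))}\bigr).
\end{align*}
\end{theo}

For constant weights these are Theorems~1 and~2 of \cite{WZ26}.

\subsection{Proof overview}
Eliminating the vertices between two sets \(A\) and \(B\) leaves a random effective conductance between them, with mean \(M(A,B)\). It equals the strength of a random current \(J\) from \(A\) to \(B\). Lemma~\ref{lem:derivative} states that
\[
\frac{\partial M(A,B)}{\partial W_e}\ \ge\ \frac{(\E J_e)^2}{6W_e(W_e+1)\,M(e,A\cup B)}.
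\]
We call \(M(e,A\cup B)\) the mean capacity of \(e\).

Now take \(A=\Lambda_r\) and \(B=\Lambda_{4r}^c\), and write \(M=M(A,B)\). Planarity enters twice. The middle third of the annulus consists of \(r\) cutsets with \(O(r^2)\) edges in all, so \(\sum_e(\E J_e)^2\gtrsim M^2\) over those edges. Each of them has mean capacity \(O(1/\log r)\), by comparison with the deterministic lattice. Raising the weights at unit speed therefore gives \(M'\gtrsim M^2\log r\). Since \(M\) does not blow up in unit time, \(M=O(1/\log r)\).

Finally, the sphere of radius \(4r+1\) is covered by \(16\) boxes of radius \(r\), whatever the value of \(r\). The Simon--Lieb inequality from box to box thus contracts as soon as \(M\) is below an absolute constant.

\section{The random potential on finite sets}

\subsection{Restriction and conditioning}
Let \(V\) be finite, let \(W\) be a symmetric \(V\times V\) matrix with nonnegative entries (the diagonal may be nonzero), and let \(\eta\in[0,\infty)^V\). With \(H=2\operatorname{diag}(\beta)-W\), set
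\begin{equation}\label{eq:density}
\nu_V^{W,\eta}(d\beta)=\one_{H>0}\Bigl(\frac2\pi\Bigr)^{|V|/2}
\exp\Bigl(-\tfrac12\langle\one,H\one\rangle-\tfrac12\langle\eta,H^{-1}\eta\rangle+\langle\eta,\one\rangle\Bigr)\frac{d\beta}{\sqrt{\det H}}.
\end{equation}
The following is \cite[Lemmas~4 and~5]{SZ19}; see also \cite{LW20}.

\begin{prop}\label{prop:stable}
The measure \(\nu_V^{W,\eta}\) is a probability measure. If \(V=U\sqcup S\), then \(\beta_U\) has law \(\nu_U^{W_{UU},\,\eta_U+W_{US}\one}\). Given \(\beta_U\), the law of \(\beta_S\) is \(\nu_S^{\check W,\check\eta}\), where
\[
\check W=W_{SS}+W_{SU}(H_{UU})^{-1}W_{US},\qquad
\check\eta=\eta_S+W_{SU}(H_{UU})^{-1}\eta_U.
\]
\end{prop}

The law of the matrix \(H\) does not depend on the diagonal of \(W\). When \(V\) is a single vertex and \(\eta>0\), \(H\) is a number \(X\) with the reciprocal inverse Gaussian density \((2\pi x)^{-1/2}e^{-(x-\eta)^2/(2x)}\). We call \(\eta\) its parameter and recall that, for \(\lambda\ge0\),
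\begin{equation}\label{eq:rig}
\E X=1+\eta,\qquad \E X^{-1}=\frac1\eta,\qquad
\E e^{-\lambda X}=\frac{e^{-\eta(\sqrt{1+2\lambda}-1)}}{\sqrt{1+2\lambda}}.
\end{equation}

\subsection{Effective weights on the lattice}
The potential on \(\Z^2\) is characterized by its marginals: for finite \(\Omega\), the law of \(\beta_\Omega\) is \(\nu_\Omega^{W_{\Omega\Omega},\eta}\) with \(\eta_x=\sum_{y\notin\Omega}W_{xy}\). This law involves only the weights of edges that meet \(\Omega\). If no edge joins two disjoint finite sets, the density \eqref{eq:density} on their union factorizes, so the potentials on the two sets are independent.

For \(x,y\notin\Omega\) and \(A,B\subset\Omega^c\), define
\[
W^\Omega_{xy}=W_{xy}+(WG_\Omega W)_{xy},\qquad
W^\Omega(A,B)=\sum_{x\in A,\,y\in B}W^\Omega_{xy}.
\]
Give a path the product of the weights of its steps, times a factor \(1/(2\beta_z)\) for each visit to a vertex \(z\in\Omega\). Since \(H_{\Omega\Omega}>0\), the Neumann series for \(G_\Omega\) converges. It expresses \(G_\Omega(x,y)\) as the sum over paths from \(x\) to \(y\) inside \(\Omega\). Likewise, \(\psi_\Omega^T(x)\) is the sum over paths from \(x\) that stop on first leaving \(\Omega\) and end in \(T\). Finally, \(W^\Omega_{xy}\) is the sum over paths of positive length from \(x\) to \(y\) whose intermediate vertices lie in \(\Omega\). In particular these quantities are nonnegative, and \(W^\Omega_{xy}\) increases with \(\Omega\).

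Let \(\Omega=U\sqcup S\). Cutting paths at their first and last visits to \(S\) gives
\begin{align}
W^\Omega_{xy}&=W^U_{xy}+\sum_{z,z'\in S}W^U_{xz}\,G_\Omega(z,z')\,W^U_{z'y}&&(x,y\notin\Omega),\label{eq:cutW}\\
\psi_\Omega^T(z)&=\sum_{z'\in S}G_\Omega(z,z')\,W^U(z',T)&&(z\in S).\label{eq:cutpsi}
\end{align}
By the Schur complement formula, \((G_\Omega)_{SS}\) is the inverse of \(2\operatorname{diag}(\beta_S)-W^U_{SS}\). Proposition~\ref{prop:stable} therefore says that
\begin{equation}\label{eq:cond}
\text{given }\beta_U,\ (G_\Omega)_{SS}\text{ has the law of }H^{-1}\text{ under }\nu_S^{W^U_{SS},\eta},
\quad \eta_z=W^U(z,\Omega^c).
\end{equation}
For \(S=\{z\}\) we have \(\eta_z>0\), and \eqref{eq:rig} and \eqref{eq:cutpsi} give
\begin{equation}\label{eq:onevertex}
\E[G_\Omega(z,z)\mid\beta_{\Omega\setminus z}]=\frac1{W^{\Omega\setminus z}(z,\Omega^c)},\qquad
\E[\psi_\Omega(z)\mid\beta_{\Omega\setminus z}]=1.
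\end{equation}

\subsection{A fractional moment bound}
The next bound also appears in \cite[Lemma~7]{WZ26}.

\begin{lemm}\label{lem:moment}
For \(0<s<1/2\) there is \(C_s<\infty\), depending only on \(s\), such that under every law \(\nu_V^{W,\eta}\),
\[
\E\bigl[\langle p,H^{-1}q\rangle^s\bigr]\le C_s\|p\|_1^s\|q\|_1^s,\qquad p,q\in[0,\infty)^V.
\]
\end{lemm}

\begin{proof}
By the Cauchy--Schwarz inequality, first for the form \(H^{-1}\) and then for \(\E\), we may assume \(p=q\). By homogeneity we may assume \(\|q\|_1=1\). Put \(Q=\langle q,H^{-1}q\rangle\). For \(t>0\), the measure \(\nu_V^{W,\eta+tq}\) has mass one and \(H^{-1}\) has nonnegative entries, so
\[
1=\E\,e^{t-t\langle q,H^{-1}\eta\rangle-t^2Q/2}\le e^t\,\E\,e^{-t^2Q/2}.
\]
Thus \(\E[1-e^{-t^2Q/2}]\le t\), and Markov's inequality gives \(\mathbb P(Q\ge t^{-2})\le3t\). This bounds \(\E Q^s\) for \(s<1/2\).
\end{proof}

\section{Estimates on the mean conductance}

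In this section \(A\) is a finite subset of \(\Z^2\), and \(B\) is disjoint from \(A\) and has finite complement. With \(\Omega=(A\cup B)^c\), define the effective conductance and its mean by
\[
K(A,B)=W^\Omega(A,B),\qquad M(A,B)=\E K(A,B).
\]
We begin by showing that \(M\) obeys the principles of Rayleigh and Dirichlet.

\begin{lemm}\label{lem:dirichlet}
The quantity \(M(A,B)\) is nondecreasing in \(A\) and in \(B\). If \(f=1\) on \(A\) and \(f=0\) on \(B\), then
\[
M(A,B)\le\sum_{\{x,y\}}W_{xy}(f(x)-f(y))^2,
\]
where the sum is over the edges of \(\Z^2\).
\end{lemm}

\begin{proof}
For finitely supported \(f\) and finite \(U\), let
\[
\mathcal E_U(f)=\frac12\sum_{x,y\notin U}W^U_{xy}(f(x)-f(y))^2.
\]
We claim that \(\E\,\mathcal E_U(f)\) is nonincreasing in \(U\). Fix \(z\notin U\). For \(x\notin U\cup z\), put \(a_x=W^U_{zx}\) and \(v_x=f(x)-f(z)\), and let \(a=\sum_xa_x\). By \eqref{eq:cutW} and \eqref{eq:onevertex}, \(\E[W^{U\cup z}_{xy}\mid\beta_U]=W^U_{xy}+a_xa_y/a\). Hence
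\[
\E[\mathcal E_{U\cup z}(f)\mid\beta_U]-\mathcal E_U(f)
=\frac1{2a}\sum_{x,y}a_xa_y(v_x-v_y)^2-\sum_xa_xv_x^2
=-\frac1a\Bigl(\sum_xa_xv_x\Bigr)^2\le0,
\]
which proves the claim.

If \(f=1\) on \(A\) and \(f=0\) on \(B\), then \(K(A,B)=\mathcal E_\Omega(f)\). Comparison with \(U=\varnothing\) gives the upper bound. For \(A\subset A'\) and \(B\subset B'\), taking \(f=\one_{A'}\) and comparing with \(U=(A'\cup B')^c\) gives \(M(A,B)\le M(A',B')\).
\end{proof}

The dependence of \(M\) on a single weight reduces to a computation on two vertices. Without its quadratic term, formula \eqref{eq:series} below would be Ohm's law for three resistors in series. The quadratic term produces the factor \(1/(\eta_1+\eta_2)\) in \eqref{eq:gprime}, on which the whole proof depends.

\begin{lemm}\label{lem:two}
Let \(c,\eta_1,\eta_2>0\), and put \(\rho_0=1/c\), \(\rho_1=1/\eta_1\), \(\rho_2=1/\eta_2\). Under \(\nu_{\{1,2\}}^{W,\eta}\) with \(W_{12}=c\), let \(g(c)=\eta_1\eta_2\,\E[H^{-1}(1,2)]\). Then
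\begin{equation}\label{eq:series}
g(c)=\int_0^\infty\exp\Bigl(-(\rho_0+\rho_1+\rho_2)t-\tfrac12\rho_0\rho_1\rho_2t^2\Bigr)dt.
\end{equation}
Moreover, \(g(c)\le c\) and
\begin{equation}\label{eq:gprime}
\frac{g(c)^2}{6c(c+1)(\eta_1+\eta_2)}\le g'(c)\le1.
\end{equation}
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:stable}, \(X=H_{22}\) has the one-vertex law with parameter \(\eta_2+c\). Given \(X\), the variable \(\det H/X\) has the one-vertex law with parameter \(\eta_1+c\eta_2/X\). Since \(H^{-1}(1,2)=c/\det H\), \eqref{eq:rig} gives
\begin{equation}\label{eq:gX}
g=\E\,\frac{c\eta_1\eta_2}{\eta_1X+c\eta_2}
=\E\,\frac1{\rho_1+\rho_0\rho_2X}
=\int_0^\infty e^{-\rho_1u}\,\E e^{-\rho_0\rho_2uX}\,du.
\end{equation}
Substitute \(u=t+\frac12\rho_0\rho_2t^2\), so that \(\sqrt{1+2\rho_0\rho_2u}=1+\rho_0\rho_2t=du/dt\). The Laplace transform in \eqref{eq:rig} then turns \eqref{eq:gX} into \eqref{eq:series}.

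Let \(\phi(t)\) be the integrand in \eqref{eq:series}. Since \(\phi(t)\le e^{-\rho_0t}\), we have \(g\le c\). Differentiating in \(c\) gives
\[
g'=\rho_0^2\int_0^\infty\bigl(t+\tfrac12\rho_1\rho_2t^2\bigr)\phi(t)\,dt.
\]
With \(y=\rho_0(t+\frac12\rho_1\rho_2t^2)\) we have \(\phi\le e^{-y}\) and \(\rho_0\,dt\le dy\), so \(g'\le\int_0^\infty ye^{-y}dy=1\).

For the lower bound, note that \(0\le\phi\le1\) and \(\int_0^\infty\phi=g\). Among such functions, \(\one_{[0,g]}\) has the smallest moments, so \(\int_0^\infty t^k\phi(t)\,dt\ge g^{k+1}/(k+1)\). Therefore
\begin{equation}\label{eq:bathtub}
g'\ge\frac{\rho_0^2g^2}6\,(3+\rho_1\rho_2g).
\end{equation}
Put \(\kappa=\eta_1+\eta_2\). Jensen's inequality in \eqref{eq:gX}, with \(\E X=1+\eta_2+c\), yields
\[
\frac1{\rho_1\rho_2g}\le\kappa+\rho_0\eta_1(1+\eta_2)\le(1+\rho_0)\kappa(1+\kappa).
\]
As \(1/(\kappa(1+\kappa))\ge1/\kappa-1\), it follows that \(1+\rho_1\rho_2g\ge1/((1+\rho_0)\kappa)\). Inserting this in \eqref{eq:bathtub} proves \eqref{eq:gprime}.
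\end{proof}

Returning to \(A\) and \(B\), define the current
\[
J_{xy}=W_{xy}\bigl(\psi_\Omega^A(x)\psi_\Omega^B(y)-\psi_\Omega^A(y)\psi_\Omega^B(x)\bigr)=-J_{yx}.
\]
For \(x\in\Omega\), the equations \(H\psi_\Omega^A=H\psi_\Omega^B=0\) give \(\sum_yJ_{xy}=0\). For \(x\in A\), we have \(\sum_yJ_{xy}=\sum_yW_{xy}\psi_\Omega^B(y)=W^\Omega(x,B)\). Summing over \(x\in D\), we obtain
\begin{equation}\label{eq:flow}
K(A,B)=\sum_{x\in D,\,y\notin D}J_{xy}\qquad\text{whenever }A\subset D\subset B^c.
\end{equation}

\begin{lemm}\label{lem:derivative}
The mean conductance \(M(A,B)\) is a \(C^1\) function of the weights of the edges contained in \(\Omega\). For each such edge \(e=\{i,j\}\), the current \(J_{ij}\) is integrable and
\begin{equation}\label{eq:derivative}
\frac{\partial M(A,B)}{\partial W_e}\ge\frac{(\E J_{ij})^2}{6W_e(W_e+1)\,M(e,A\cup B)}.
\end{equation}
\end{lemm}

\begin{proof}
Let \(U=\Omega\setminus e\) and \(c=W^U_{ij}\ge W_e\). For \(k\in e\), set
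\[
p_k=W^U(k,A),\qquad q_k=W^U(k,B),\qquad \eta_k=p_k+q_k,\qquad h_k=p_k/\eta_k.
\]
Here \(\eta_k>0\), because the half-line from \(k\) pointing away from the other endpoint of \(e\) leaves \(\Omega\). Put \(\Delta=h_i-h_j\in[-1,1]\). All these quantities are functions of \(\beta_U\).

Let \(\Gamma\) be the \(2\times2\) block of \(G_\Omega\) indexed by \(e\). By \eqref{eq:cond}, given \(\beta_U\), it has the law of the matrix \(H^{-1}\) in Lemma~\ref{lem:two}, with parameters \(c,\eta_i,\eta_j\). By \eqref{eq:cutpsi}, the restrictions of \(\psi_\Omega^A\), \(\psi_\Omega^B\), \(\psi_\Omega\) to \(e\) are \(\Gamma p\), \(\Gamma q\), \(\Gamma\eta\). Using \eqref{eq:cutW} and writing \(h_k(1-h_l)=h_k(1-h_k)+h_k(h_k-h_l)\), we find
\begin{align*}
K(A,B)&=W^U(A,B)+\sum_{k,l\in e}h_k(1-h_l)\,\eta_k\eta_l\Gamma_{kl}\\
&=W^U(A,B)+\sum_{k\in e}h_k(1-h_k)\eta_k\psi_\Omega(k)+\Delta^2\eta_i\eta_j\Gamma_{ij}.
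\end{align*}
Also, since \(\Gamma_{ij}=c\det\Gamma\),
\[
J_{ij}=W_e\,(p_iq_j-p_jq_i)\det\Gamma=\frac{W_e}c\,\Delta\,\eta_i\eta_j\Gamma_{ij}.
\]
In particular \(\E|J_{ij}|\le W_e\), because \(g(c)\le c\). By \eqref{eq:onevertex}, \(\E[\psi_\Omega(k)\mid\beta_U]=1\). Hence
\begin{equation}\label{eq:condKJ}
\E[K(A,B)\mid\beta_U]=K_0+\Delta^2g(c),\qquad
\bar J:=\E[J_{ij}\mid\beta_U]=\frac{W_e}c\,\Delta\,g(c),
\end{equation}
where \(K_0=W^U(A,B)+\sum_{k\in e}h_k(1-h_k)\eta_k\).

Neither the law of \(\beta_U\) nor the functions \(K_0\), \(\Delta\), \(\eta\), \(c-W_e\) involve \(W_e\). Since \(0\le g'\le1\), we may differentiate under the expectation:
\[
\frac{\partial M(A,B)}{\partial W_e}=\E[\Delta^2g'(c)].
\]
The integrand lies in \([0,1]\) and is continuous in \((W,\beta_U)\) on \(\{H_{UU}>0\}\). The law of \(\beta_U\) is continuous in \(W\) for total variation, by \eqref{eq:density} and Scheff\'e's lemma. So each partial derivative is continuous, and \(M(A,B)\) is \(C^1\).

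Finally, \eqref{eq:gprime}, \eqref{eq:condKJ} and \(c\ge W_e\) give
\[
\Delta^2g'(c)\ge\frac c{c+1}\cdot\frac{\bar J^2}{6W_e^2(\eta_i+\eta_j)}
\ge\frac1{6W_e(W_e+1)}\cdot\frac{\bar J^2}{\eta_i+\eta_j}.
\]
The sum \(\eta_i+\eta_j=W^U(e,A\cup B)\) is exactly \(K(e,A\cup B)\). By Cauchy--Schwarz,
\[
(\E J_{ij})^2=(\E\bar J)^2\le\E\Bigl[\frac{\bar J^2}{\eta_i+\eta_j}\Bigr]\,M(e,A\cup B),
\]
and \eqref{eq:derivative} follows.
\end{proof}

\section{Logarithmic bound on the conductance of an annulus}

From now on we assume that \(0<W_e\le w\) for every edge \(e\).

\begin{prop}\label{prop:annulus}
For every \(x\in\Z^2\) and every integer \(r\ge2\),
\[
M\bigl(\Lambda_r(x),\Lambda_{4r}(x)^c\bigr)\le\frac{1728\,(w+2)^3}{\log r}.
\]
\end{prop}

\begin{proof}
After translating the weights, we may take \(x=0\). Let \(A=\Lambda_r\), \(B=\Lambda_{4r}^c\) and \(\Omega=\Lambda_{4r}\setminus\Lambda_r\). For \(t\in[0,1]\), add \(t\) to the weight of every edge contained in \(\Omega\), and let \(M(t)>0\) be the resulting value of \(M(A,B)\). The next two estimates hold for each such \(t\).

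Let \(\Pi\) be the set of oriented edges \((i,j)\) with \(2r<|i|\le3r\) and \(|j|=|i|+1\). Exactly \(4(2\ell+1)\) edges leave \(\Lambda_\ell\), so \(|\Pi|=20r^2+8r\le24r^2\). Apply \eqref{eq:flow} with \(D=\Lambda_\ell\) for \(2r<\ell\le3r\) and take expectations, to get \(\sum_\Pi\E J_{ij}=rM(t)\). As in the argument of Nash-Williams \cite{NW59}, Cauchy--Schwarz gives
\begin{equation}\label{eq:currents}
\sum_{(i,j)\in\Pi}(\E J_{ij})^2\ge\frac{M(t)^2}{24}.
\end{equation}

For \((i,j)\in\Pi\), the box \(\Lambda_r(i)\) lies in \(\Omega\). Put \(L=\sum_{\ell=1}^r1/\ell\ge\log r\). Let \(f\) be the function of \(|z-i|\) that equals \(1\) on \(\Lambda_1(i)\), drops by \(1/(\ell L)\) between distances \(\ell\) and \(\ell+1\) for \(1\le\ell\le r\), and vanishes outside \(\Lambda_r(i)\). Lemma~\ref{lem:dirichlet} gives
\begin{equation}\label{eq:capacity}
M(\{i,j\},A\cup B)\le(w+1)\sum_{\ell=1}^r\frac{4(2\ell+1)}{\ell^2L^2}\le\frac{12(w+1)}{\log r}.
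\end{equation}

By Lemma~\ref{lem:derivative}, \(M'(t)\) is a sum of nonnegative partial derivatives. Keeping those indexed by \(\Pi\), and using \eqref{eq:derivative}, \eqref{eq:currents} and \eqref{eq:capacity}, we obtain
\[
M'(t)\ge\frac{\log r}{1728\,(w+2)^3}\,M(t)^2.
\]
Therefore
\[
\frac1{M(0)}\ge\frac1{M(0)}-\frac1{M(1)}=\int_0^1\frac{M'(t)}{M(t)^2}\,dt\ge\frac{\log r}{1728\,(w+2)^3}.\qedhere
\]
\end{proof}

\section{From one annulus to exponential decay}

\subsection{A Simon--Lieb argument for boxes}

\begin{prop}\label{prop:decay}
For \(0<\sigma<1\) there are \(C,m>0\), depending only on \(w\) and \(\sigma\), such that for all finite \(\Omega\), all \(x\notin\Omega\) and all \(y\in\Omega\),
\[
\E[\psi_\Omega^x(y)^\sigma]\le Ce^{-m|x-y|_1}.
\]
\end{prop}

\begin{proof}
We first treat \(\sigma=1/4\). By Proposition~\ref{prop:annulus}, we can fix \(r\), depending only on \(w\), such that
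\begin{equation}\label{eq:choice}
16\,C_{1/4}\,M\bigl(\Lambda_r(x),\Lambda_{4r}(x)^c\bigr)^{1/4}\le e^{-1}\qquad\text{for all }x\in\Z^2.
\end{equation}
Put \(R=4r+1\). For \(n\ge0\), let \(F(n)\) be the supremum of \(\E[\psi_\Omega^T(y)^{1/4}]\) over all finite \(\Omega\), all \(y\in\Omega\), all \(x\in\Z^2\) with \(|x-y|\ge n\), and all \(T\subset\Lambda_r(x)\setminus\Omega\). Since \(\E\psi_\Omega^T(y)\le\E\psi_\Omega(y)=1\), we have \(F\le1\).

Let \(n>R\) and take \(\Omega,y,x,T\) as above. Partition \(\Omega\) into the sets \(I\), \(S\) and \(O\) of vertices whose distance to \(x\) is respectively less than, equal to, and greater than \(R\). Then \(y\in O\), and every path counted by \(\psi_\Omega^T(y)\) visits \(S\). Cutting it at its first and last visits to \(S\) gives
\[
\psi_\Omega^T(y)=\sum_{z,z'\in S}\psi_O^z(y)\,G_\Omega(z,z')\,W^I(z',T).
\]
Condition on \(\beta_{I\cup O}\), and apply \eqref{eq:cond} and Lemma~\ref{lem:moment}. No edge joins \(I\) to \(O\), so \(\beta_I\) and \(\beta_O\) are independent, and we obtain
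\begin{equation}\label{eq:SL}
\E[\psi_\Omega^T(y)^{1/4}]\le C_{1/4}\,\E[\psi_O^S(y)^{1/4}]\;\E[W^I(S,T)^{1/4}].
\end{equation}

For the last factor, note that \(I\subset\Lambda_{4r}(x)\setminus T\) and \(S\subset\Lambda_{4r}(x)^c\). The path expansion gives \(W^I(S,T)\le K(T,\Lambda_{4r}(x)^c)\). By Jensen's inequality and the monotonicity in Lemma~\ref{lem:dirichlet},
\[
\E[W^I(S,T)^{1/4}]\le M\bigl(\Lambda_r(x),\Lambda_{4r}(x)^c\bigr)^{1/4}.
\]

For the other factor, each side of the square \(\{z:|z-x|=R\}\) has \(8r+3\) vertices, and is covered by four boxes of radius \(r\) centred on that side. Thus \(S\) is the union of sets \(S_k=S\cap\Lambda_r(x_k)\), \(1\le k\le16\), where \(|x_k-y|\ge n-R\). Each \(S_k\) is disjoint from \(O\), so subadditivity of \(t\mapsto t^{1/4}\) gives
\[
\E[\psi_O^S(y)^{1/4}]\le\sum_{k=1}^{16}\E[\psi_O^{S_k}(y)^{1/4}]\le16F(n-R).
\]
Together with \eqref{eq:choice} and \eqref{eq:SL}, these bounds show that \(F(n)\le e^{-1}F(n-R)\) for \(n>R\). Hence \(F(n)\le e^{1-n/R}\) for all \(n\). Taking \(T=\{x\}\) and using \(|x-y|\ge|x-y|_1/2\) settles the case \(\sigma=1/4\).

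For the other exponents, a nonnegative variable \(Y\) with \(\E Y\le1\) satisfies \(\E Y^\sigma\le(\E Y^{1/4})^\theta\) with \(\theta=\min\{4\sigma,\,4(1-\sigma)/3\}\), by H\"older's inequality. Apply this to \(Y=\psi_\Omega^x(y)\).
\end{proof}

\subsection{Green functions in finite and infinite volume}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Cutting paths from \(y\) to \(x\) at their first visit to \(x\) gives
\[
G_\Omega(x,y)=\psi_{\Omega\setminus x}^x(y)\,G_\Omega(x,x).
\]
The first factor is a function of \(\beta_{\Omega\setminus x}\), equal to \(1\) if \(y=x\). By \eqref{eq:cond} and Lemma~\ref{lem:moment}, \(\E[G_\Omega(x,x)^s\mid\beta_{\Omega\setminus x}]\le C_s\). Proposition~\ref{prop:decay} with \(\sigma=s\) now gives the Dirichlet bound.

Next, \(\psi_\Omega(x)=\sum_{z\notin\Omega}\psi_\Omega^z(x)\). Subadditivity and Proposition~\ref{prop:decay} with \(\sigma=2s<1\) give
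\begin{equation}\label{eq:psi}
\E[\psi_\Omega(x)^{2s}]\le C\sum_{z\notin\Omega}e^{-m|x-z|_1}\le C'e^{-md_\Omega(x)/2},
\end{equation}
where \(C'\) depends only on \(w\) and \(s\). The variable \(\gamma\) is independent of \(\beta\), and \(\E[(2\gamma)^{-s}]<\infty\) because \(s<1/2\). By Cauchy--Schwarz,
\[
\E\Bigl[\Bigl(\frac{\psi_\Omega(x)\psi_\Omega(y)}{2\gamma}\Bigr)^s\Bigr]
\le C'\,\E[(2\gamma)^{-s}]\,e^{-m(d_\Omega(x)+d_\Omega(y))/4}.
\]
The wired bound follows from \eqref{eq:wired} and the Dirichlet bound, after adjusting the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\Omega=\Lambda_n\) in the wired bound of Theorem~\ref{thm:finite}. As \(n\to\infty\), the boundary term tends to zero and \(G^{\mathrm w}_{\Lambda_n}(x,y)\to G(x,y)\) almost surely. Fatou's lemma gives \(\E[G(x,y)^s]\le Ce^{-m|x-y|_1}\).
\end{proof}

\end{document}
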